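\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cc}{\mathfrak c}
\newcommand{\CRY}{\mathrm{CRY}}
\title[Negative Ehrhart coefficients near the CRY polytope]{Doubling a forest gives the Chan--Robbins--Yuen\protect\\ polytope negative Ehrhart coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Chan--Robbins--Yuen polytope and the Tesler polytope are flow
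polytopes of the complete graph on $n+1$ vertices. Morales conjectured
that their Ehrhart polynomials have positive coefficients. We show that,
for all large $n$, both statements are false once the edges of a suitable
forest are doubled. The linear coefficient then has absolute value at least
$e^{n^2/100}$, and in the Chan--Robbins--Yuen case a positive proportion of
all the coefficients are negative. The proof rests on an exact identity
that pairs Ehrhart polynomials of flow polytopes with ordered circular
integrals of Selberg type. We derive the identity from a flow problem with
random costs and then show that the integrals are very small. The
conjectures themselves, in which no edge is doubled, remain open.
\end{abstract}
\maketitle

\section{Introduction}

The Chan--Robbins--Yuen polytope $\CRY_n$ is a face of the $n$th Birkhoff
polytope whose normalized volume is a product of Catalan numbers. The
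product was conjectured in~\cite{cry} and established by
Zeilberger~\cite{zeilberger}. Shyntas~\cite{shyntas}, building on Morales
and Shi~\cite{morales-shi}, recently obtained it by counting integer flows
with one marked unit. The volume is the top coefficient of the Ehrhart
polynomial, and much less is known about the other coefficients. Morales
conjectured that they are all positive, and he made the same conjecture for
the Tesler polytope of~\cite{mmr} with all hook sums equal to one; see
Liu's survey~\cite{liu}. The recent computational study~\cite{kostant}
records that the data support the first conjecture and that it is open.

Positivity has lately been proved for several related families, including
order polytopes and marked order polytopes of skew
shapes~\cite{fmp,jochemko-menon} and polypositroids~\cite{li-shao}. It
fails for general flow polytopes. Stanley's polynomial
$\sum_{x=0}^t(x+1)^{20}$, which has a negative linear
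coefficient~\cite{liu-tsuchiya}, counts flows on a long cycle in which all
edges but one are doubled. That graph is very sparse. Here we find a much
larger failure in graphs that differ from the complete graph in at most $n$
of its $\binom{n+1}{2}$ edges.

Let $K$ be the complete graph on $\{0,1,\ldots,n\}$, where $n\geq2$, with
an edge $i\to j$ for each $i<j$. For a forest $F\subseteq K$, let $K+F$ be
the multigraph with a second copy of each edge of $F$. Given an integer
vector $a=(a_0,\ldots,a_n)$ with sum zero, a flow with net flow $a$ is an
assignment of nonnegative numbers to the edges for which outflow minus
inflow at vertex $i$ equals $a_i$. Put
\[
 s_k(a)=a_0+\cdots+a_{k-1}\quad(0\leq k\leq n),
 \qquad s(a)=\min_{1\leq k\leq n}s_k(a).
\]
When $s(a)\geq1$, the flows on $K+F$ form a lattice polytope of dimension
$\binom n2+|F|$. Its Ehrhart polynomial $E_{F,a}(t)$ counts integer flows
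with net flow $ta$. For $F=\varnothing$, the vector $a=(1,0,\ldots,0,-1)$
gives $\CRY_n$, and $a=(1,\ldots,1,-n)$ gives the Tesler polytope.

\begin{theorem}\label{thm:cry}
There is a constant $\gamma>0$ with the following property. For every
sufficiently large $n$ and $a=(1,0,\ldots,0,-1)$, there is a forest
$F\subseteq K$ such that $E_{F,a}$ has at least $\gamma n^2$ negative
coefficients and
\[
 |E_{F,a}'(0)|\geq e^{n^2/100}.
\]
\end{theorem}

These polynomials have degree at most $n^2$, and the sum of their
coefficients is at most $e^{4n}$. The order $n^2$ in the exponent is best
possible, by Lemma~\ref{lem:upper}. Large coefficients occur for every
net flow of moderate size with $s(a)\geq1$, whatever the signs of its
entries. In particular, the next theorem covers the Tesler polytope.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and suppose that
$1\leq s_k(a)\leq10^{-6}n^2$ for $1\leq k\leq n$. There is a forest
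$F\subseteq K$ such that $|E_{F,a}'(0)|\geq e^{n^2/95}$ and some
coefficient of $E_{F,a}$ is less than $-e^{n^2/100}$.
\end{theorem}

The proofs do not identify the forest, and we cannot show that it may be
taken to be empty. Thus we do not settle Morales's conjectures. We show that
they cannot be extended to the multigraphs $K+F$, for a reason that our
estimates detect only when $n$ is far beyond the computed range.

Both theorems come from one identity, Theorem~\ref{thm:period}. It has the
form
\begin{equation}\label{eq:shape}
 \sum_T P_T(ta)\,I_T(ta)=1-e^{-2\pi\ii\,s(a)t}\qquad(t\in\mathbb C).
\end{equation}
Here $T$ ranges over the spanning trees of $K$, the polynomial $P_T(ta)$ is
a signed sum of the $E_{F,a}(t)$ with $F\subseteq T$, and $I_T$ is an
integral over ordered points of a circle. The idea of such a pairing comes
from the twisted period relations of Cho and
Matsumoto~\cite{cho-matsumoto}; see also~\cite{bbm} for general hyperplane
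arrangements. Our exponents are not generic, and we give a direct proof that
does not use this theory.

Section~\ref{sec:marked} proves a real version of~\eqref{eq:shape} by
adding probabilities. Section~\ref{sec:period} transfers it to the circle.
In Section~\ref{sec:large} we show that every $I_T$ is of size at most
$e^{-n^2/90}$ at $t=0$, so that some $P_T$ must have a very large
derivative. Section~\ref{sec:signs} counts the negative coefficients and
gives a consequence for the faces of $\CRY_n$.

\section{Marked flows and random costs}\label{sec:marked}

Let $V\subset\R^{n+1}$ be the space of vectors with sum zero. For an edge
$e=(i\to j)$, let $\alpha_e\in V$ have entry $1$ at $i$, entry $-1$ at
$j$, and zeros elsewhere. A flow $f$ has net flow $\sum_ef_e\alpha_e$.
A potential is a vector $p=(p_0,\ldots,p_n)$ with $p_0=0$. We write
\[
 \ell_e=p_j-p_i,\qquad w_e=e^{-\ell_e}=e^{\langle\alpha_e,p\rangle},
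 \qquad dp=dp_1\cdots dp_n.
\]

Root each spanning tree $T$ of $K$ at vertex~$0$. Let $T^+$ be the set of
its edges that point away from the root, and let $T^-=T\setminus T^+$.
For an integer vector $a\in V$, define
\begin{equation}\label{eq:PD}
 P_T(a)=\sum_g\ \prod_{e\in T^+}(g_e+1)\prod_{e\in T^-}g_e,
 \qquad
 D_T(p)=\prod_{e\notin T}(1-w_e)\prod_{e\in T^+}w_e,
\end{equation}
where $g$ ranges over the integer flows on $K$ with net flow $a$. In the
language of~\cite{shyntas}, every vertex other than the root marks one slot
on the edge to its parent. An incoming edge offers $g_e+1$ slots and an
outgoing edge offers $g_e$.

There are $g_e+1$ ways to divide $g_e$ units between two parallel edges.
Writing $g_e=(g_e+1)-1$ on $T^-$, we obtain, when $s(a)\geq1$,
\begin{equation}\label{eq:forests}
 P_T(ta)=\sum_{T^+\subseteq F\subseteq T}(-1)^{|T\setminus F|}E_{F,a}(t).
\end{equation}
We use this polynomial to define $P_T(ta)$ for complex $t$.

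We also need other orientations of $K$. Given an ordering $\sigma$ of the
vertices, direct every edge from the earlier vertex to the later one, keep
the root at~$0$, and denote the resulting versions of~\eqref{eq:PD} by
$P_T^\sigma$ and $D_T^\sigma$. Let $C_\sigma$ be the cone of real
potentials that increase strictly along $\sigma$. Let $\A_\sigma$ be the
set of $a\in V$ whose $n$ nonempty proper partial sums along $\sigma$ are
positive.

\begin{proposition}\label{prop:real}
For every ordering $\sigma$ and every integer vector $a\in\A_\sigma$,
\begin{equation}\label{eq:real}
 \sum_TP_T^\sigma(a)\int_{C_\sigma}D_T^\sigma(p)\,
 e^{\langle a,p\rangle}\,dp=1.
\end{equation}
\end{proposition}
\begin{proof}
In this proof all edges are directed by $\sigma$. Let $H$ be the continuous
function on $[0,\infty)$ with $H(0)=0$ and slope $1/k$ on $(k-1,k)$. It is
concave and strictly increasing. Let the $X_e$ be independent exponential
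random variables of mean one. We maximize $\sum_eX_eH(f_e)$ over the real
flows $f$ with net flow
\[
 a'=a+\frac1{n+1}(n,-1,\ldots,-1).
\]
The partial sums of $a'$ along $\sigma$ are still positive, so these flows
form a nonempty polytope.

\smallskip\noindent\emph{Basic flows.}
The sum of $a'$ over a nonempty proper set of vertices is never an integer.
Hence the edges on which $f$ is not an integer connect all the vertices.
Call $f$ basic if these edges form a spanning tree $T$.

There is a unique real vector $\varepsilon^T$ supported on $T$ with net
flow $a'-a$. Its entries lie in $(0,1)$ on $T^+$ and in $(-1,0)$ on $T^-$.
If $f$ is basic, then $g=f-\varepsilon^T$ has integer net flow and is
integral off $T$, so it is integral. Thus basic flows correspond to pairs
$(T,g)$, where $g$ is an integer flow with net flow $a$ that is positive
on $T^-$. For $e\in T$, the number $k_e=\lceil f_e\rceil$ equals $g_e+1$ on
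$T^+$ and $g_e$ on $T^-$.

If the nonintegral edges of an optimal flow contain a cycle, the objective
is locally linear, and therefore constant, as flow is pushed around that
cycle. We may push until another edge becomes integral. Hence some basic
flow is optimal. Since $H$ is injective, distinct basic flows almost surely
have distinct objective values. So almost surely exactly one basic flow is
optimal.

\smallskip\noindent\emph{The probability of being optimal.}
By linear programming duality, $f$ is optimal if and only if there is a
potential $p$ such that each $f_e$ maximizes $X_eH(x)-\ell_ex$ over
$x\geq0$. For the basic flow $(T,g)$, the conditions are
\[
 X_e=k_e\ell_e\quad(e\in T),\qquad
 g_e\ell_e\leq X_e\leq(g_e+1)\ell_e\quad(e\notin T).
\]
They force every $\ell_e$ to be positive, so $p\in C_\sigma$. The equations
on $T$ determine $p$, and the change of variables from $(X_e)_{e\in T}$ to
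$p$ has Jacobian $\prod_{e\in T}k_e$. The probability that $(T,g)$ is
optimal is therefore
\[
 \int_{C_\sigma}\prod_{e\in T}k_ew_e^{k_e}
 \prod_{e\notin T}w_e^{g_e}(1-w_e)\,dp
 =\prod_{e\in T}k_e\int_{C_\sigma}D_T^\sigma(p)\,e^{\langle a,p\rangle}\,dp,
\]
where we used $\prod_ew_e^{g_e}=e^{\langle a,p\rangle}$. Summing over
$(T,g)$ gives~\eqref{eq:real}.
\end{proof}

\section{The period relation}\label{sec:period}

From now on $\alpha_e$, $\ell_e$, and $w_e$ refer to the original
orientation. For a complex vector $a$ with sum zero, put $\theta_0=0$ and
define
\begin{equation}\label{eq:I}
 I_T(a)=\ii^n\int_{0<\theta_1<\cdots<\theta_n<2\pi}
 D_T(\ii\theta)\,e^{\ii\langle a,\theta\rangle}\,d\theta.
\end{equation}

\begin{theorem}\label{thm:period}
For every integer vector $a\in V$ with $s(a)\geq1$ and every
$t\in\mathbb C$,
\begin{equation}\label{eq:period}
 \sum_TP_T(ta)\,I_T(ta)=1-e^{-2\pi\ii\,s(a)t}.
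\end{equation}
\end{theorem}

We will split $I_T$ into integrals over $n+1$ of the cones $C_\sigma$.
Proposition~\ref{prop:real} pairs each cone with flows on a different
orientation of $K$, so we must first compare these orientations. The
comparison by partial fractions is standard in the theory of vector
partition functions~\cite{brion-vergne,szenes-vergne}. We include what we
need.

The hyperplanes $\sum_{i\in U}a_i=0$, for nonempty proper vertex sets $U$,
divide $V$ into open cones, which we call regions. We use the following
known fact~\cite{sturmfels,szenes-vergne}: if a region $\cc$ is contained
in $\A_{\mathrm{id}}$, then the number of integer flows on $K+F$ with net
flow $a$ is given by a single polynomial at all integer points $a$ of the
closure of $\cc$.

For a spanning tree $S$, write $a=\sum_{e\in S}c_e(a)\alpha_e$. Each $c_e$
has constant sign on each region. Given an ordering $\sigma$, define
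\[
 \chi_S^\sigma(\cc)=
 \prod_{\substack{e\in S\\ e\text{ agrees with }\sigma}}
 \mathbf 1[c_e>0\text{ on }\cc]
 \prod_{\substack{e\in S\\ e\text{ opposes }\sigma}}
 \bigl(-\mathbf 1[c_e<0\text{ on }\cc]\bigr).
\]

\begin{lemma}\label{lem:relations}
The linear relations among the functions $\chi_S^\sigma$, as $S$ ranges
over spanning trees, do not depend on $\sigma$.
\end{lemma}
\begin{proof}
Regard $\chi_S^\sigma$ as a function defined almost everywhere on $V$. For
$p\in C_\sigma$, its Laplace transform converges absolutely and equals
$\prod_{e\in S}\ell_e^{-1}$. The transform is injective, so the relations
in question are exactly those among these rational functions.
\end{proof}

The generating function of $P_T$ is
\[
 R_T(p)=\sum_aP_T(a)e^{\langle a,p\rangle}
 =\prod_{e\notin T}\frac1{1-w_e}\prod_{e\in T^+}\frac1{(1-w_e)^2}
 \prod_{e\in T^-}\frac{w_e}{(1-w_e)^2}.
\]
Let $r_T^\sigma(a)$ be the coefficient of $e^{\langle a,p\rangle}$ in the
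Laurent expansion of this rational function that converges on $C_\sigma$.
Thus $r_T^{\mathrm{id}}=P_T$.

\begin{lemma}\label{lem:fractions}
There are polynomials $Q_{T,S}$ on $V$ such that, for every ordering
$\sigma$ and every region $\cc$,
\[
 r_T^\sigma(a)=\sum_S\chi_S^\sigma(\cc)\,Q_{T,S}(a)
\]
at all integer points $a\in\cc$ sufficiently far from the boundary of
$\cc$.
\end{lemma}
\begin{proof}
Consider a signed Laurent monomial divided by $\prod_e(1-w_e)^{m_e}$, where
the edges with $m_e>0$ connect all the vertices. Suppose that these edges
contain a cycle $Z$, and let $e_0$ be the first edge of $Z$ in a fixed
order of the edges. A product of the $w_e^{\pm1}$ around $Z$ equals one, so
\[
 1=\sum_{e\in Z\setminus\{e_0\}}u_e\,\frac{1-w_e}{1-w_{e_0}}
\]
for some signed Laurent monomials $u_e$. Multiply the fraction by this
expression. In each resulting term the support is still connected, the sum
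of the $m_e$ is unchanged, and the vector $(m_e)$ is lexicographically
larger. Repeating, we write $R_T$ as a finite sum of terms
\[
 \pm e^{\langle b,p\rangle}\prod_{e\in S}(1-w_e)^{-m_e},
\]
with $S$ a spanning tree and all $m_e\geq1$.

The coefficient of $w^c$ in $(1-w)^{-m}$ is the polynomial
$\binom{c+m-1}{m-1}$ times $\mathbf 1[c\geq0]$ when $|w|<1$. It is the same
polynomial times $-\mathbf 1[c<0]$ when $|w|>1$. Apply this with
$c=c_e(a-b)$, which has the sign of $c_e(a)$ when $a$ is far from the
boundary of $\cc$.
\end{proof}

For $b\in\A_\sigma$, the integral of $e^{\langle b,p\rangle}$ over
$C_\sigma$ is the reciprocal of the product of the partial sums of $b$
along $\sigma$. Applying this formula to each term of the Laurent polynomial
$D_T$ defines a rational function of $a$,
\[
 J_T^\sigma(a)=\int_{C_\sigma}D_T(p)\,e^{\langle a,p\rangle}\,dp.
\]
Put $P_T^\cc=\sum_S\chi_S^{\mathrm{id}}(\cc)Q_{T,S}$. Let $S_\sigma$ be the
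path joining the vertices in the order $\sigma$, and let $\nu(\sigma)$ be
the number of its edges that oppose $\sigma$.

\begin{lemma}\label{lem:pairing}
For every ordering $\sigma$ and every region $\cc$, we have the identity of
rational functions
\[
 \sum_TP_T^\cc(a)\,J_T^\sigma(a)
 =(-1)^{\nu(\sigma)}\chi_{S_\sigma}^{\mathrm{id}}(\cc).
\]
\end{lemma}
\begin{proof}
Reversing an edge $e$ replaces $w_e$ by $w_e^{-1}$, and it moves a tree
edge between $T^+$ and $T^-$. The effect on $R_T$ and $D_T$ is as follows.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\toprule
\text{Reversed edge}&R_T\text{ is multiplied by}&D_T\text{ is multiplied by}\\
\midrule
e\notin T&-w_e&-w_e^{-1}\\
e\in T&w_e&w_e^{-1}\\
\bottomrule
\end{array}
\]
Let $\beta$ be the sum of $\alpha_e$ over the edges that oppose $\sigma$.
The signs in the table cancel, so Proposition~\ref{prop:real} gives
$\sum_Tr_T^\sigma(a)J_T^\sigma(a)=1$ for integer $a$ with
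$a+\beta\in\A_\sigma$. If $a+\beta$ has a negative partial sum along
$\sigma$, there are no flows and every $r_T^\sigma(a)$ vanishes.

Put $M_S=\sum_TQ_{T,S}J_T^\sigma$. On regions, the indicator of
$\A_\sigma$ is $(-1)^{\nu(\sigma)}\chi_{S_\sigma}^\sigma$. Hence
Lemma~\ref{lem:fractions} yields
\begin{equation}\label{eq:sigma}
 \sum_S\chi_S^\sigma(\cc)\,M_S(a)
 =(-1)^{\nu(\sigma)}\chi_{S_\sigma}^\sigma(\cc)
\end{equation}
at all integer points deep inside $\cc$. These points are Zariski dense,
so~\eqref{eq:sigma} is an identity of rational functions for each $\cc$.
Now fix any $a$ away from the poles and let $\cc$ vary.
Then~\eqref{eq:sigma} is a linear relation among the $\chi_S^\sigma$. By
Lemma~\ref{lem:relations} the same relation holds among the
$\chi_S^{\mathrm{id}}$, and this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
For $0\leq k\leq n$, let $\sigma_k$ be the ordering
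$(k,\ldots,n,0,\ldots,k-1)$. The partial sums of a vector $b$ along
$\sigma_k$ are the numbers $s_j(b)-s_k(b)$ with $0\leq j\leq n$ and
$j\neq k$. Also
$\langle b,\theta\rangle=-\sum_{k\geq1}s_k(b)(\theta_k-\theta_{k-1})$. The
formula for the integral of an exponential over a simplex gives, for
generic complex $b$,
\[
 \ii^n\int_{0<\theta_1<\cdots<\theta_n<2\pi}
 e^{\ii\langle b,\theta\rangle}\,d\theta
 =\sum_{k=0}^n\frac{e^{-2\pi\ii\,s_k(b)}}{\prod_{j\neq k}(s_j(b)-s_k(b))}.
\]
Adding an integer vector to $b$ does not change the numerators. Expanding
$D_T$, we therefore get
\begin{equation}\label{eq:split}
 I_T(b)=\sum_{k=0}^ne^{-2\pi\ii\,s_k(b)}J_T^{\sigma_k}(b).
\end{equation}

Choose a region $\cc\subseteq\A_{\mathrm{id}}$ whose closure contains $a$.
On $\cc$ the numbers $s_1,\ldots,s_n$ are distinct; let $s_m$ be the
smallest. For $\sigma_0=\mathrm{id}$, the right side in
Lemma~\ref{lem:pairing} is~$1$. For $k\geq1$, the only edge of
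$S_{\sigma_k}$ that opposes $\sigma_k$ is $0\to n$, and
\[
 b=s_k(b)\,\alpha_{0\to n}
 +\sum_{\substack{1\leq j\leq n\\ j\neq k}}
 \bigl(s_j(b)-s_k(b)\bigr)\alpha_{j-1\to j}.
\]
So the right side is $-1$ when $k=m$ and is zero for the other $k\geq1$.
By~\eqref{eq:split},
\[
 \sum_TP_T^\cc(b)\,I_T(b)=1-e^{-2\pi\ii\,s_m(b)}.
\]
Both sides are entire, so this holds for all $b$. The polynomiality of flow
counts on the closure of $\cc$ gives $P_T^\cc(ta)=P_T(ta)$, and
$s_m(a)=s(a)$. Taking $b=ta$ proves~\eqref{eq:period}.
\end{proof}

\section{Large coefficients}\label{sec:large}

Apart from the tree factors, the modulus of the integrand in~\eqref{eq:I}
is a Vandermonde product, which is largest at equally spaced points. Its
phase oscillates rapidly there. We measure the resulting cancellation by
moving the path of integration.

\begin{lemma}\label{lem:small}
Let $n$ be sufficiently large and suppose that $1\leq s_k(a)\leq B$ for
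$1\leq k\leq n$. For every spanning tree $T$,
\[
 |I_T(0)|\leq e^{-n^2/90},\qquad
 \Bigl|\frac{d}{dt}I_T(ta)\Big|_{t=0}\Bigr|\leq7B\,e^{-n^2/90}.
\]
\end{lemma}
\begin{proof}
Put $N=n+1$ and $\eta=1/7$. The integral~\eqref{eq:I} is a finite sum of
iterated integrals of entire functions from $0$ to $2\pi$, so it does not
depend on the path. We may therefore replace each $\theta_j$ by
\[
 \zeta_j=\theta_j+\ii\eta\sin\theta_j.
\]
The new path has length less than~$7$, so
$|\langle a,\zeta\rangle|\leq B\sum_k|\zeta_k-\zeta_{k-1}|\leq7B$. The
Jacobian and the volume of the simplex are at most $e^{O(N)}$. It is thus
enough to prove that, uniformly in $T$ and $\theta$,
\begin{equation}\label{eq:goal}
 \log|D_T(\ii\zeta)|\leq-N^2/85+O(N\log N).
\end{equation}

\smallskip\noindent\emph{One edge.}
For $e=(j\to k)$, write $\zeta_k-\zeta_j=2u_e+2\ii v_e$ with $u_e,v_e$
real. Then $|v_e|\leq\eta|\sin u_e|$, and hence
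$|\sinh v_e|\leq|\sin u_e|\sinh\eta$. It follows that
\[
 |1-w_e|=2e^{v_e}\bigl(\sin^2u_e+\sinh^2v_e\bigr)^{1/2}
 \leq e^{v_e}\cosh\eta\;|1-e^{2\ii u_e}|.
\]
Put $r=e^{-1/N}$. Since $|1-rz|^2=(1-r)^2+r|1-z|^2$ for $|z|=1$, we have
\[
 |1-w_e|\leq e^{v_e+\eta^2/2}\,r^{-1/2}\,|1-re^{2\ii u_e}|.
\]
The right side is at least a constant times $1/N$. A tree edge contributes
a bounded factor to $D_T$, so it satisfies the same bound up to a factor
$O(N)$. Therefore
\begin{equation}\label{eq:edges}
 \log|D_T(\ii\zeta)|\leq\frac{\eta^2N^2}4
 +\sum_e\log|1-re^{2\ii u_e}|+\sum_ev_e+O(N\log N),
\end{equation}
with both sums over all edges of $K$.

\smallskip\noindent\emph{The first sum.}
Define
\[
 \mu_m=\frac1N\sum_{j=0}^ne^{-\ii m\theta_j},\qquad
 \Sigma=\sum_{m\geq1}\frac{|\mu_m|^2}{m^2}.
\]
Expanding the logarithm gives
\[
 \sum_e\log|1-re^{2\ii u_e}|
 =-\frac{N^2}2\sum_{m\geq1}\frac{r^m}m|\mu_m|^2-\frac N2\log(1-r).
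\]
We have $|\mu_m|\leq1$ and $\sum_m(1-r^m)/m^2=O(N^{-1}\log N)$. Hence
\begin{equation}\label{eq:first}
 \sum_e\log|1-re^{2\ii u_e}|\leq-\frac{N^2}2\Sigma+O(N\log N).
\end{equation}

\smallskip\noindent\emph{The second sum.}
Let $M(x)$ be the proportion of indices $j$ with $\theta_j\leq x$. Exactly
$N^2M(x)(1-M(x))$ edges $j\to k$ satisfy $\theta_j\leq x<\theta_k$, so
\[
 \sum_ev_e=\frac\eta2\sum_{j<k}(\sin\theta_k-\sin\theta_j)
 =\frac{\eta N^2}2\int_0^{2\pi}M(1-M)\cos x\,dx.
\]
Let $M_0(x)=x/(2\pi)+c$ have the same mean as $M$ on $[0,2\pi]$, so that
$|c|\leq1/2$. The $m$th Fourier coefficient of $M-M_0$ is
$\mu_m/(2\pi\ii m)$ for $m\geq1$. Direct integration and Parseval's
identity give
\[
 \int_0^{2\pi}M_0(1-M_0)\cos x\,dx=-\frac1\pi,\qquad
 \int_0^{2\pi}(M-M_0)^2\,dx=\frac\Sigma\pi.
\]
Moreover, $|M(1-M)-M_0(1-M_0)|\leq\frac32|M-M_0|$, because $M$ takes values
in $[0,1]$ and $M_0$ in $[-\frac12,\frac32]$. By the Cauchy--Schwarz
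inequality,
\begin{equation}\label{eq:second}
 \sum_ev_e\leq\frac{\eta N^2}2\Bigl(-\frac1\pi+\frac32\sqrt\Sigma\Bigr).
\end{equation}

Substitute~\eqref{eq:first} and~\eqref{eq:second} in~\eqref{eq:edges}. The
coefficient of $N^2$ is at most
\[
 \frac{\eta^2}4-\frac\eta{2\pi}+\frac{3\eta}4\sqrt\Sigma-\frac\Sigma2
 \leq\frac{17\eta^2}{32}-\frac\eta{2\pi}
 =\frac{17}{1568}-\frac1{14\pi}<-\frac1{85}.
\]
This proves~\eqref{eq:goal}.
\end{proof}

We also need upper bounds for the number of flows.

\begin{lemma}\label{lem:upper}
Let $G$ be a subgraph of $K+F$, where $F$ is a forest.
\begin{enumerate}
\item If $B\geq1$ and $s_k(b)\leq B$ for all $k$, then $G$ has at most
$e^{4n\sqrt B}$ integer flows with net flow $b$.
\item Suppose that $G$ has a flow with net flow $(1,0,\ldots,0,-1)$. The
corresponding Ehrhart polynomial $E$ satisfies $|E(t)|\leq e^{6n^2}$ for
all complex $t$ with $|t|\leq n^2$. In particular, its coefficients have
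absolute value at most $e^{6n^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A flow $f$ with net flow $b$ satisfies
$\sum_{e=(i\to j)}(j-i)f_e=\sum_ks_k(b)\leq nB$. At most $2n$ edges have
any given length $j-i$. For every $\lambda>0$, the number of integer flows
is therefore at most
\[
 e^{\lambda nB}\prod_{l\geq1}(1-e^{-\lambda l})^{-2n}
 \leq\exp\Bigl(\lambda nB+\frac{\pi^2n}{3\lambda}\Bigr).
\]
Taking $\lambda=2/\sqrt B$ proves~(1).

For~(2), let $d\leq n^2$ be the degree of $E$. Stanley's nonnegativity
theorem~\cite{stanley} gives
$E(t)=\sum_{i=0}^dh_i\binom{t+d-i}{d}$ with all $h_i\geq0$. By~(1),
$\sum_ih_i\leq E(d)\leq e^{4n^2}$. For $|t|\leq n^2$, each binomial
coefficient has modulus at most $(2n^2)^d/d!\leq e^{2n^2}$. The bound on
the coefficients follows from Cauchy's estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Differentiate~\eqref{eq:period} at $t=0$. The right side becomes
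$2\pi\ii\,s(a)$. There are $(n+1)^{n-1}$ spanning trees, and each $P_T(0)$
is zero or one. Lemma~\ref{lem:small} gives
\[
 2\pi\leq(n+1)^{n-1}e^{-n^2/90}
 \Bigl(\max_T\Bigl|\frac d{dt}P_T(ta)\Big|_{t=0}\Bigr|+7n^2\Bigr).
\]
The sum~\eqref{eq:forests} has at most $2^n$ terms. For large $n$, some
forest $F$ therefore satisfies $|E_{F,a}'(0)|\geq e^{n^2/95}$.

If this linear coefficient is negative, we are done. Suppose it is
positive. By Lemma~\ref{lem:upper}, the sum of all the coefficients is
$E_{F,a}(1)\leq e^{n^2/250}$. There are at most $n^2$ other coefficients,
so one of them is at most
$-(e^{n^2/95}-e^{n^2/250})/n^2<-e^{n^2/100}$.
\end{proof}

\section{The number of negative coefficients}\label{sec:signs}

The polynomial in Theorem~\ref{thm:cry} is very large at some point of the
unit circle and comparatively small at many positive integers. We show that
this forces zeros close to those integers. The following form of
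Obreschkoff's extension of Descartes' rule~\cite{obreschkoff} then produces
sign changes.

\begin{lemma}\label{lem:sector}
Let $E$ be a real polynomial of degree $d$ with $E(0)\neq0$, whose
coefficients change sign $v$ times. If $0<\varphi<\pi/(d+1)$, then $E$ has
at most $v+1$ zeros with $|\arg z|\leq\varphi$.
\end{lemma}
\begin{proof}
Increasing $\varphi$ slightly, we may assume that no zero has argument
$\pm\varphi$. Write $E(t)=\sum_kc_kt^k$. The polynomial
\[
 \operatorname{Im}\bigl(e^{\ii\varphi}E(xe^{\ii\varphi})\bigr)
 =\sum_kc_k\sin((k+1)\varphi)\,x^k
\]
has the same coefficient signs as $E$, so it has at most $v$ positive
zeros. The net change $\Delta$ in the argument of $E$ along the ray
$\arg z=\varphi$ thus satisfies $|\Delta|\leq(v+1)\pi$. By the argument
principle, the sector contains $(d\varphi-\Delta)/\pi<v+2$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cry}]
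Take the forest supplied by Theorem~\ref{thm:main}, and write $E=E_{F,a}$.
Its degree $d$ is at most $n^2$. By Cauchy's estimate there is a point
$t_0$ with $|t_0|=1$ and $|E(t_0)|\geq e^{n^2/95}$. Fix $0<\delta<1/16$
such that
\begin{equation}\label{eq:delta}
 \frac{72}{\log(1/\delta)}+12\sqrt\delta<\frac1{95},
\end{equation}
and put $L=\lfloor\delta n^2\rfloor$. Let $\mathcal G$ be the set of
integers in $(L,2L]$ whose distance from every zero of $E$ exceeds
$\delta$. We claim that $|\mathcal G|<L/2$ for large $n$.

Suppose otherwise. For a zero $z$ of $E$, put
\[
 A(z)=\frac1{|\mathcal G|}\sum_{j\in\mathcal G}\log\frac{|t_0-z|}{|j-z|}
 \leq\frac1{|\mathcal G|}\sum_{j\in\mathcal G}
 \log\Bigl(1+\frac{3L}{|j-z|}\Bigr).
\]
Listed in increasing order, the distances $|j-z|$ are at least
$\delta,\frac12,\frac22,\frac32,\ldots$. The last sum is therefore at most
\[
 \log\Bigl(1+\frac{3L}\delta\Bigr)+\log\binom{7L}{L}
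 \leq\log\Bigl(1+\frac{3L}\delta\Bigr)+L\log(7e)\leq3L
\]
for large $n$. Hence $A(z)\leq6$ for every zero. If $|z|>\sqrt\delta\,n^2$,
then $|j-z|\geq\sqrt\delta\,n^2/2$ for all $j\in\mathcal G$, and so
$A(z)\leq6\sqrt\delta$.

Since $E(0)=1$, Jensen's formula and Lemma~\ref{lem:upper}(2) show that at
most $12n^2/\log(1/\delta)$ zeros satisfy $|z|\leq\sqrt\delta\,n^2$.
Lemma~\ref{lem:upper}(1) gives $\log E(j)\leq6\sqrt\delta\,n^2$ for
$j\in\mathcal G$. Summing over the zeros with multiplicity, we find
\[
 \frac{n^2}{95}\leq\log|E(t_0)|
 =\frac1{|\mathcal G|}\sum_{j\in\mathcal G}\log E(j)+\sum_zA(z)
 \leq\Bigl(12\sqrt\delta+\frac{72}{\log(1/\delta)}\Bigr)n^2.
\]
This contradicts~\eqref{eq:delta} and proves the claim.

Thus at least $L/2$ integers $j>\delta n^2$ have a zero of $E$ within
distance $\delta$. These zeros are distinct, and each satisfies
\[
 |\arg z|\leq\arcsin(n^{-2})\leq\frac\pi{2n^2}<\frac\pi{d+1}.
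\]
By Lemma~\ref{lem:sector}, the coefficients of $E$ change sign at least
$L/2-1$ times. At least $L/4-1$ of them are therefore negative, and we may
take $\gamma=\delta/5$.
\end{proof}

The doubled edges can be removed at the cost of passing to a face. This
determines the order of growth of the linear coefficient over all faces of
the Chan--Robbins--Yuen polytope.

\begin{corollary}\label{cor:faces}
For all sufficiently large $m$, the largest absolute value of the linear
Ehrhart coefficient of a face of $\CRY_m$ lies between $e^{m^2/500}$ and
$e^{6m^2}$. Some face has at least $\gamma m^2/5$ negative Ehrhart
coefficients.
\end{corollary}
\begin{proof}
The faces of $\CRY_m$ are the flow polytopes of subgraphs of the complete
graph on $m+1$ vertices, so the upper bound is Lemma~\ref{lem:upper}(2).
For the other assertions, apply Theorem~\ref{thm:cry} with
$n=\lfloor m/2\rfloor$. Subdivide the second copy of each doubled edge,
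placing the new vertex between its endpoints in the vertex order. This does
not change the Ehrhart polynomial. The result is a simple acyclic graph on
at most $2n+1$ vertices with the same first and last vertex. After adding
isolated intermediate vertices if necessary, its flow polytope is a face of
$\CRY_m$. Finally, $n^2\geq m^2/5$ for large $m$.
\end{proof}

\end{document}
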